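\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks, citecolor=red, linkcolor=red]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\begin{document}
\title[The contact polyhedron of a rational inner function]{Rational inner functions on the polydisk: the contact polyhedron and integrability of derivatives of all orders}
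\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each rational inner function $\phi$ on $\D^d$ we attach a rational convex polyhedron $\cP(\phi)$, which records how the poles of $\phi$ approach the torus. For all $0<\p<\infty$ and $\alpha\in[0,\infty)^d$, we prove that the mixed fractional derivative of $\phi$ of order $\alpha$ lies in $H^\p(\D^d)$ if and only if $\p\alpha\in\cP(\phi)$. This extends the contact order theorem of Bickel, Pascoe, and Sola to every dimension, order, and exponent, and it identifies the rational inner functions in the anisotropic Dirichlet-type spaces of the polydisk. When the singular set contains no coordinate circle, the polyhedron is a simplex governed by a single contact order. We also find the optimal bound on the regularity of a singular rational inner function. In particular, in every dimension $d\ge2$, the isotropic Dirichlet-type space of parameter $a$ contains such a function exactly when $a<\frac34$.
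\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rational inner functions on the polydisk}
Let $d\ge 2$. A \emph{rational inner function} (RIF) is a rational function that is bounded and holomorphic on the polydisk $\D^d$ and unimodular almost everywhere on the torus $\T^d$. By \cite[Chapter 5.2]{Rud69}, each RIF can be written as
\[ \phi=\frac{\tilde p}{p},\qquad \tilde p(z)=z_1^{n_1}\cdots z_d^{n_d}\,\overline{p(1/\bar z_1,\dots,1/\bar z_d)},\]
where the polynomial $p$ has no zeros in $\D^d$, has degree at most $n_j$ in $z_j$, and is coprime to $\tilde p$. The zeros of $p$ on $\T^d$ form the \emph{singular set} of $\phi$, and $\phi$ is \emph{singular} if this set is nonempty. The standard example is
\begin{equation}\label{eqn:fav} v(z_1,z_2)=\frac{2z_1z_2-z_1-z_2}{2-z_1-z_2}.\end{equation}
In two variables the singular set is finite. In three or more it can have positive dimension. It can even contain a \emph{coordinate circle}, that is, a subset of $\T^d$ obtained by fixing all coordinates but one.

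\subsection{Integrability questions}
For $\alpha\in\R^d$ and $f=\sum a_kz^k$ holomorphic on $\D^d$, define the mixed fractional derivative
\[ R^\alpha f(z)=\sum_k (k_1+1)^{\alpha_1}\cdots(k_d+1)^{\alpha_d}a_kz^k.\]
For $0<\p<\infty$, the \emph{Hardy--Sobolev space} $H^\p_\alpha$ consists of those $f$ for which $R^\alpha f$ belongs to the Hardy space $H^\p=H^\p(\D^d)$. If the $\alpha_j$ are nonnegative integers, this means that $\partial^\beta f\in H^\p$ for all multi-indices $\beta\le\alpha$. The choice $\p=2$ gives the \emph{Dirichlet-type spaces} $\mathfrak D_s=H^2_{s/2}$, $s\in\R^d$. For a scalar $a$ we write $\mathfrak D_a=\mathfrak D_{(a,\dots,a)}$.

\begin{question}\label{Q1} Which of the spaces $H^\p_\alpha$ contain a given RIF on $\D^d$?\end{question}
\begin{question}\label{Q2} Which of the spaces $H^\p_\alpha$ contain at least one singular RIF?\end{question}

Most earlier work concerns the bidisk. Bickel, Pascoe, and Sola \cite{BPS18} introduced the contact orders $K_1,K_2$ of a two-variable RIF. Their main theorem states that $\partial_j\phi\in H^\p(\D^2)$ exactly when $\p<1+1/K_j$, and they showed that $K_j\ge2$ for singular $\phi$. In \cite{BPS20} they proved that $K_1$ and $K_2$ have a common value $K$. Knese \cite{Kne24}, building on \cite{BKPS}, gave a test for the boundary $L^\p$-integrability, $\p\ge1$, of two-variable rational functions with such denominators and arbitrary numerators. Very recently Beslikas, Krajina, and Torkinejad Ziarati \cite{BKT}, using \cite{BS}, settled a problem from \cite{BPS18} by showing that $\phi\in\mathfrak D_{(s_1,s_2)}$ exactly when $s_1+s_2<1+1/K$.

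Less is known for $d\ge3$, where Puiseux series are no longer available. In \cite{BPS22}, the integrability of a first derivative is expressed through the distribution function of the distance from the zeros of $\phi$ to $\T^d$, and it is shown that different partial derivatives can have different critical exponents. Sola \cite{Sol} and Krajina \cite{Kra} study these exponents further for functions of degree one in the last variable. Bergqvist \cite{Ber} obtained sufficient conditions for membership in $\mathfrak D_s$. For the RIF with denominator $d-z_1-\dots-z_d$, he proved membership in $\mathfrak D_a$ for $a<\frac{d+1}{2d}$ and non-membership for $a\ge1$.

\subsection{Overview and statement of results}
We answer both questions for all $d$, all $0<\p<\infty$, and all $\alpha\in[0,\infty)^d$, with no assumption on the singular set. The basic quantity is the distance to the poles of $\phi$ along the $j$th coordinate line,
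\[ \rho_j(z)=\min\big\{1,\ \inf\{|t|: t\in\C,\ p(z+te_j)=0\}\big\},\qquad z\in\overline{\D}{}^d.\]
For $s\in[0,\infty)^d$ put
\[ \Sigma(s)=\int_{\T^d}\rho_1^{-s_1}\cdots\rho_d^{-s_d}\,|d\zeta|,\qquad \cP(\phi)=\big\{s\in[0,\infty)^d:\Sigma(s)<\infty\big\}.\]
We call $\cP(\phi)$ the \emph{contact polyhedron}. After the preliminaries of Section \ref{sec:prelim}, we show in Section \ref{sec:poly} that it is cut out of $[0,\infty)^d$ by finitely many strict linear inequalities with rational coefficients. It meets the $j$th axis in an interval $[0,1+1/K_j)$. This defines rational contact orders $K_1,\dots,K_d$, which for $d=2$ are those of \cite{BPS18}. Sections \ref{sec:suff}--\ref{sec:nec} prove our main result.

\begin{theorem*}[\ref{thm:main}] Let $\phi$ be a RIF on $\D^d$, let $0<\p<\infty$, and let $\alpha\in[0,\infty)^d$. Then
\[ \phi\in H^\p_\alpha\iff \p\alpha\in\cP(\phi)\iff \prod_{j=1}^d\big(1+|\partial_j\phi|\big)^{\alpha_j}\in L^\p(\T^d).\]
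\end{theorem*}

For instance, $\partial_j^k\phi\in H^\p$ exactly when $k\p<1+1/K_j$, and for $s\in[0,\infty)^d$ we have $\phi\in\mathfrak D_s$ exactly when $s\in\cP(\phi)$. Membership depends on $\p$ and $\alpha$ only through their product. Results of that kind for inner functions of one variable go back to Ahern \cite{Ahe79}.

The difficult part is the necessity of the condition $\p\alpha\in\cP(\phi)$. A nearby zero of $p$ need not make $\phi$ oscillate on a given box, since it may be almost cancelled by a zero of $\tilde p$. In Section \ref{sec:conc} we show that a fixed proportion of $\Sigma(s)$ nevertheless comes from boxes on which $\phi$ oscillates in all $d$ variables at once.

Section \ref{sec:circles} shows that coordinate circles are the only obstruction to the two-variable picture. The next result covers every RIF with finitely many singularities, and so every RIF on the bidisk.

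\begin{theorem*}[\ref{thm:circles}] If the singular set of $\phi$ contains no coordinate circle, then $K_1,\dots,K_d$ have a common value $K$, and for all $0<\p<\infty$ and $\alpha\in\R^d$,
\[ \phi\in H^\p_\alpha\iff \p(\alpha_1+\dots+\alpha_d)<1+1/K.\]
For a multi-index $\alpha$, this is also equivalent to $\partial^\alpha\phi\in H^\p$.
\end{theorem*}

Section \ref{sec:julia} answers Question \ref{Q2} by extending the inequality $K_j\ge2$, called the Geometric Julia Inequality in \cite{BPS18}.

\begin{theorem*}[\ref{thm:julia}] Let $0<\p<\infty$ and $\alpha\in[0,\infty)^d$. Then $H^\p_\alpha$ contains a singular RIF if and only if $\p\sum_{j\in S}\alpha_j<\frac{|S|+1}2$ for some $S\subseteq\{1,\dots,d\}$ with $|S|\ge2$.
\end{theorem*}

Thus the gradient of a singular RIF is never in $H^{(d+1)/2}$, and $\mathfrak D_a$ contains a singular RIF exactly when $a<\frac34$. Section \ref{sec:ex} contains examples, one of which shows that for negative orders no criterion in terms of $\p\alpha$ can hold for all RIFs. Section \ref{sec:open} lists what remains open.

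\section{Preliminaries: Polynomials and Hardy--Sobolev Spaces}\label{sec:prelim}

\subsection{Notation}
We write $[d]=\{1,\dots,d\}$. The indicator vector of $S\subseteq[d]$ is $\one_S$, and $\one=\one_{[d]}$. For $s\in\R^d$ we put $s(S)=\sum_{j\in S}s_j$. Products of vectors and inequalities between them are taken coordinatewise, and $r^s=\prod_j r_j^{s_j}$. The open polydisk with center $a$ and polyradius $\varrho$ is $D(a,\varrho)$, the upper half plane is $\Pi$, and $dV$ is volume measure on $\C^d$. The symbol $|E|$ denotes Lebesgue measure for subsets of $\T^d$ or $\R^d$, and cardinality for subsets of $[d]$. Implied constants may depend on $\phi$ and on the exponents involved.

\subsection{Polynomials without zeros}
For a polynomial $q$, let $V(q)\subseteq[d]$ be the set of variables occurring in $q$, and put
\[ \bar q(w)=\overline{q(\bar w)},\qquad \ell_j^q(z)=\inf\{|t|:q(z+te_j)=0\}\in[0,\infty].\]
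Thus $\rho_j=\min\{1,\ell^p_j\}$. We use the following standard facts about polynomials of total degree at most $M$.

\begin{itemize}
\item[(P1)] If $q$ has no zeros in $D(a,\varrho)$, then $|q|\le(1+L)^M|q(a)|$ on $D(a,L\varrho)$. To see this, factor $q$ on each complex line through $a$.
\item[(P2)] Where $q(z)\ne0$, the quantity $1/\ell^q_j(z)$ is continuous in $(q,z)$ and comparable to $\max_{k\ge1}|\partial_j^kq(z)/q(z)|^{1/k}$. Indeed, it is the largest modulus of a root of the monic polynomial $t^Mq(z+e_j/t)/q(z)$.
\item[(P3)] Suppose $q$ has no zeros in $\D^d$, and freeze some variables at points of $\overline\D$. By Hurwitz's theorem, the resulting polynomial vanishes either identically or nowhere in the open polydisk. The same holds with $\Pi$ in place of $\D$.
\item[(P4)] If $q$ has no zeros in $\D^d\cup\T^d$, then it has none in $\overline\D{}^d$. This is the maximum principle for $1/q(rz)$ as $r\nearrow1$.
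\item[(P5)] For each $j$, the ideal generated by two coprime polynomials contains a nonzero polynomial that does not involve the $j$th variable.
\item[(P6)] If $q$ has no zeros in $\Pi^d$, then on $\Pi^d$ we have $|\bar q|\le|q|$, and $\operatorname{Im}(\partial_jq/q)<0$ for $j\in V(q)$. For the first claim, factor $t\mapsto q(\operatorname{Re}w+t\operatorname{Im}w)$. For the second, factor $q$ in $w_j$ and use the maximum principle.
\end{itemize}

\subsection{Fractional derivatives}
For $t\in[0,1)^d$ let $M_\p(f,t)^\p=\int_{\T^d}|f(t\zeta)|^\p|d\zeta|$. The next lemma iterates classical estimates of Hardy and Littlewood; see \cite{Fle72}.

\begin{lemma}\label{lem:HL} Let $0<\p<\infty$ and $b\in(0,\infty)^d$, and let $g$ be holomorphic on $\D^d$.
\begin{itemize}
\item[(i)] If $g\in H^\p$, then $(\one-t)^bM_\p(R^bg,t)\to0$ as $\max_jt_j\to1$.
\item[(ii)] If $(\one-t)^{b-\epsilon\one}M_\p(R^bg,t)$ is bounded for some $\epsilon>0$, then $g\in H^\p$.
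\end{itemize}
\end{lemma}

\begin{proof} In one variable,
\begin{equation}\label{eqn:frac} g(z)=\frac1{\Gamma(b)}\int_0^1\Big(\log\frac1u\Big)^{b-1}R^bg(uz)\,du .\end{equation}
Let $g^*$ be the nontangential maximal function of $g$, and let $m>b$ be an integer. Cauchy's estimates give $|R^mg(t\zeta)|\lesssim(1-t)^{-m}g^*(\zeta)$. Applying \eqref{eqn:frac} to $R^bg$ with order $m-b$, we get $|R^bg(t\zeta)|\lesssim(1-t)^{-b}g^*(\zeta)$. Splitting the integral in \eqref{eqn:frac} at the points $1-2^{-k}$, we also get
\[ |g(z)|\lesssim\sup_{k\ge1}\ 2^{-k(b-\epsilon/2)}\sup_{0\le u\le1-2^{-k}}|R^bg(uz)|.\]
The Hardy--Littlewood maximal theorem for $H^\p(\D)$ now yields
\[ M_\p(R^bg,t)^\p\lesssim(1-t)^{-b\p}\|g\|_{H^\p}^\p,\qquad
\|g\|^\p_{H^\p}\lesssim\sum_{k\ge1}2^{-k\p(b-\epsilon/2)}M_\p(R^bg,1-2^{-k})^\p.\]
By Fubini's theorem, both inequalities can be applied in each variable in turn. The second gives (ii). The first shows that the expression in (i) is $O(\|g\|_{H^\p})$. It tends to zero for polynomials, which are dense in $H^\p$.
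\end{proof}

For an integer $k\ge0$, the maximal theorem also gives the one-variable equivalences
\begin{equation}\label{eqn:integer} \|R^kf\|_{H^\p}\approx\sum_{l\le k}\|f^{(l)}\|_{H^\p}\approx\|f^{(k)}\|_{H^\p}+\sum_{l<k}|f^{(l)}(0)|.\end{equation}
The first justifies our description of $H^\p_\alpha$ for integer orders. The second shows that a bounded holomorphic function $f$ on $\D^d$ is in $H^\p_{ke_j}$ if and only if $\partial_j^kf\in H^\p$.

\subsection{Resolution of singularities}
We need the following consequence of Hironaka's theorem \cite{Hir64}. Its use for integrals of powers of analytic functions is standard; see \cite{Ati70}.

\begin{theorem}[Hironaka]\label{thm:hir} Let $X$ be $\T^d$ or $\C^d$. Let finitely many real polynomials $f$ in $\operatorname{Re}z$ and $\operatorname{Im}z$ be given, none identically zero on $X$. Then there are a real analytic manifold $X'$ and a proper analytic map $\pi\colon X'\to X$ with the following properties.
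\begin{itemize}
\item[(i)] $\pi$ restricts to a diffeomorphism between open sets whose complements are null.
\item[(ii)] Each point of $X'$ is the center of a coordinate cube $\{u:\max_l|u_l|<1\}$ on which each $f\circ\pi$, and the Jacobian determinant of $\pi$, is a monomial in $u$ times an analytic function that is bounded and bounded away from zero.
\end{itemize}
\end{theorem}

\section{The Contact Polyhedron of a RIF}\label{sec:poly}

From now on $\phi=\tilde p/p$ is a fixed RIF and $\cP=\cP(\phi)$. We begin by describing the shape of $\cP$.

\begin{theorem}\label{thm:poly} There is a finite, possibly empty, set $\Gamma\subset\mathbb Q^d$ such that
\[ \cP=\{s\in[0,\infty)^d:\langle\gamma,s\rangle<1\text{ for all }\gamma\in\Gamma\}.\]
Every coordinate of every $\gamma\in\Gamma$ is less than $1$.
\end{theorem}

We first record two estimates. By (P2), off the zero set of $p$ we have
\begin{equation}\label{eqn:U} \rho^{-s}\approx\sum U,\qquad U=\prod_{j\in T}\bigg|\frac{\partial_j^{k_j}p}{p}\bigg|^{s_j/k_j},\end{equation}
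where the sum runs over $T\subseteq[d]$ and $1\le k_j\le\deg_{z_j}p$. Next fix $j$, write $\hat\zeta$ for the coordinates of $\zeta\in\T^d$ other than $\zeta_j$, and set $\delta_j(\hat\zeta)=\min_{\zeta_j\in\T}\rho_j(\zeta)$. As a function of $\zeta_j$, either $\rho_j$ vanishes identically or it is the distance to a set of at most $n_j$ points, truncated at $1$. Hence
\begin{equation}\label{eqn:slice} \int_\T\rho_j^{-\sigma}|d\zeta_j|\approx\delta_j(\hat\zeta)^{1-\sigma}\quad(\sigma>1),\qquad \int_\T\rho_j^{-1}|d\zeta_j|\lesssim1+\log\frac1{\delta_j(\hat\zeta)}.\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:poly}] Apply Theorem \ref{thm:hir} on $\T^d$ to $|p|^2$ and the nonzero functions $|\partial_j^kp|^2$. Finitely many cubes cover $X'$. On each of them, $U\circ\pi$ times the Jacobian is comparable to $\prod_l|u_l|^{b_l-\langle a_l,s\rangle}$, with integers $b_l\ge0$ and vectors $a_l\in\mathbb Q^d$. So we can take $\Gamma$ to consist of all the vectors $a_l/(b_l+1)$.

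The last assertion says that $e_j\in\cP$ for each $j$. By (P5), the ideal $(p,\tilde p)$ contains a nonzero polynomial $g$ not involving $z_j$. Since $|\tilde p|=|p|$ on $\T^d$, we have $|g(\hat\zeta)|\lesssim|p(\zeta)|\lesssim\rho_j(\zeta)$, and so $|g|\lesssim\delta_j$. As $\log|g|$ is integrable on $\T^{d-1}$, the claim follows from \eqref{eqn:slice}.
\end{proof}

\begin{definition} The \emph{$z_j$-contact order} of $\phi$ is the rational number $K_j\ge0$ for which $\{\sigma:\sigma e_j\in\cP\}=[0,1+1/K_j)$, where $1/0=\infty$.
\end{definition}

For $d=2$, the contact order of \cite{BPS18} is the largest order of vanishing of $\delta_j$. By \eqref{eqn:slice}, the two definitions agree.

The integral $\Sigma(s)$ also controls the means of $\rho^{-s}$ over interior tori.

\begin{lemma}\label{lem:means} For $s\in[0,\infty)^d$ we have $\int_{\T^d}\rho(t\zeta)^{-s}|d\zeta|\lesssim\Sigma(s)$, uniformly in $t\in[0,1]^d$.
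\end{lemma}

\begin{proof} It suffices to treat each $U$ in \eqref{eqn:U}. Freeze all variables except $z_j$ at $z_l=t_l\zeta_l$. Since $p(0)\neq0$, for almost every choice of the $\zeta_l$ the resulting polynomial $p$ in $z_j$ is not identically zero. By (P3) it has no zeros in $\D$, so $\log|p|$ is the Poisson integral of its boundary values. Therefore $\log U$ is at most the Poisson integral of its boundary values, and by Jensen's inequality so is $U$. It follows that $\int U(t\zeta)|d\zeta|$ does not decrease when $t_j$ is replaced by $1$. Do this for each $j$.
\end{proof}

\section{RIF Derivatives in $H^\p(\D^d)$: Zero-free Polydisks}\label{sec:suff}

This section and the next two are devoted to the main theorem.

\begin{theorem}\label{thm:main} Let $\phi$ be a RIF on $\D^d$, let $0<\p<\infty$, and let $\alpha\in[0,\infty)^d$. The following are equivalent:
\begin{itemize}
\item[(a)] $\phi\in H^\p_\alpha$;
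\item[(b)] $\p\alpha\in\cP(\phi)$;
\item[(c)] $\prod_j(1+|\partial_j\phi|)^{\alpha_j}\in L^\p(\T^d)$.
\end{itemize}
\end{theorem}

In view of \eqref{eqn:integer}, it has these special cases.

\begin{corollary}\label{cor:main} For $k\ge1$ and $0<\p<\infty$, we have $\partial_j^k\phi\in H^\p$ if and only if $k\p<1+1/K_j$. For $s\in[0,\infty)^d$, we have $\phi\in\mathfrak D_s$ if and only if $s\in\cP(\phi)$.
\end{corollary}

Here we show that (b) implies (a) and (c). The first lemma thickens a zero-free disk to a zero-free polydisk. It holds for any polynomial $p$.

\begin{lemma}\label{lem:push} Let $z\in\overline\D{}^d$ satisfy $p(z)\ne0$, put $\eta=\rho_j(z)/2$, and let $z^*$ be obtained from $z$ by replacing $z_j$ with $(1-\eta)z_j$. Suppose that $p$ has no zeros in $D(z^*,\varrho)$, where $\varrho_j\ge c_0\eta$ and $c_0>0$. Then $|p|\lesssim|p(z)|$ on $D(z^*,\varrho)$, and $|p|\ge|p(z)|/2$ on $D(z,c\varrho)$. The implied constant and $c>0$ depend only on $c_0$, $d$, and the degree of $p$.
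\end{lemma}

\begin{proof} We have $|z_j-z_j^*|\le\eta$, so (P1) in the variable $z_j$ gives $|p(z^*)|\lesssim|p(z)|$. By (P1) again, $|p|\lesssim|p(z)|$ on $D(z^*,(1+c_0^{-1})\varrho)$. This polydisk contains $D(z,\varrho)$, and Cauchy's estimates give the lower bound.
\end{proof}

For $z\in\D^d$ and an integer $m\ge1$, set
\[ y_j=1-|z_j|^2,\qquad \Lambda_m(z)=(y_1\cdots y_d)^m\,|R^{m\one}\phi(z)|.\]
Note that $y_j\le2\rho_j(z)$.

\begin{lemma}\label{lem:pointwise} For each $j$ we have $\Lambda_m\lesssim(y_j/\rho_j)^m$ on $\D^d$.
\end{lemma}

\begin{proof} Use Lemma \ref{lem:push} with $\varrho_j=\eta$ and $\varrho_l=1-|z_l|$ for $l\ne j$. Then $D(z^*,\varrho)\subseteq\D^d$, so $|\tilde p|\le|p|\lesssim|p(z)|$ on this polydisk. Since $\tilde p$ has bounded degree, $|\tilde p|\lesssim|p(z)|$ on $D(z^*,2\varrho)\supseteq D(z,\varrho)$ as well. Hence $\phi$ is holomorphic and uniformly bounded on $D(z,c\varrho)$. Cauchy's estimates give $|\partial^\beta\phi(z)|\lesssim\varrho^{-\beta}\le\varrho^{-m\one}$ for all $\beta\le m\one$, and the lemma follows.
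\end{proof}

\begin{proposition}\label{prop:suff} Let $\alpha\in\R^d$ and $0<\p<\infty$. If
\[ \sup_{t\in[0,1)^d}\int_{\T^d}\rho(t\zeta)^{-\p(\alpha+\epsilon\one)}|d\zeta|<\infty\]
for some $\epsilon>0$, then $\phi\in H^\p_\alpha$.
\end{proposition}

\begin{proof} Choose an integer $m\ge1$ with $m/d\ge\alpha_j+\epsilon$ for all $j$. The geometric mean of the $d$ bounds in Lemma \ref{lem:pointwise} gives
\[ \Lambda_m\lesssim\prod_j(y_j/\rho_j)^{m/d}\lesssim\prod_j(y_j/\rho_j)^{\alpha_j+\epsilon}.\]
So Lemma \ref{lem:HL}(ii) applies with $g=R^\alpha\phi$ and $b=m\one-\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, first part] Assume (b). By Theorem \ref{thm:poly}, $\p(\alpha+\epsilon\one)\in\cP$ for small $\epsilon>0$. Lemma \ref{lem:means} and Proposition \ref{prop:suff} then give (a). On $\T^d$ we have $\phi(\zeta)=\zeta^n\overline{p(\zeta)}/p(\zeta)$, so $|\partial_j\phi|\le n_j+2|\partial_jp/p|\lesssim1/\rho_j$. This gives (c).
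\end{proof}

\section{RIF Derivatives in $H^\p(\D^d)$: Rescaling and Concentration}\label{sec:conc}

\subsection{Rescalings}
Let $\cQ$ be the set of polynomials $Q$ that have degree at most $n_j+1$ in $w_j$ for each $j$, have no zeros in $\Pi^d$, and satisfy $Q(i\one)=1$. It is compact by (P1) and Hurwitz's theorem. For $\zeta\in\T^d$ and $r\in(0,1]^d$ define
\[ \kappa_{\zeta,r}(w)=\Big(\zeta_j\frac{1+ir_jw_j}{1-ir_jw_j}\Big)_{j=1}^d,\qquad Q_{\zeta,r}(w)=c\,p(\kappa_{\zeta,r}(w))\prod_{j=1}^d(1-ir_jw_j)^{n_j+1},\]
with the constant $c$ chosen so that $Q_{\zeta,r}\in\cQ$. Write $\kappa=\kappa_{\zeta,r}$ and $Q=Q_{\zeta,r}$ for the moment. Each $1-ir_jw_j$ divides $Q$. If $\Phi=z_1\cdots z_d\,\phi$, then
\begin{equation}\label{eqn:Phi} \Phi\circ\kappa\ \text{ is a unimodular multiple of }\ \bar Q/Q.\end{equation}

For $\mu\in(0,\infty)^d$ let $I_\mu=\prod_j[-\mu_j,\mu_j]$ and $B(\zeta,\mu)=\{(\zeta_je^{i\theta_j})_j:\theta\in I_\mu\}$. On $\R^d$ the map $\kappa$ is given by $\theta_j=2\arctan(r_jw_j)$. So its Jacobian is $\prod_j2r_j/(1+r_j^2w_j^2)$, and since $\tan\frac32<15$,
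\begin{equation}\label{eqn:boxes} \kappa(I_{\mu/2})\subseteq B(\zeta,\mu r),\qquad\text{and}\qquad B(\zeta,3\mu r)\subseteq\kappa(I_{15\mu})\ \text{ if }\mu r\le\one.\end{equation}

\begin{lemma}\label{lem:compare} For $w\in\R^d$ we have $\rho_j(\kappa(w))\le4r_j\ell_j^Q(w)$. If $|r_jw_j|\le1$, then also $r_j\ell^Q_j(w)\le4\rho_j(\kappa(w))$.
\end{lemma}

\begin{proof} Put $x=r_jw_j$ and $b(x)=\frac{1+ix}{1-ix}$. Then $1+b(x)=\frac2{1-ix}$ and
\[ |b(x+u)-b(x)|=\tfrac12|u|\,|1+b(x)|\,|1+b(x+u)|.\]
For $|u|\le\frac14$ the right side is at most $4|u|$. This proves the first inequality when $r_j\ell_j^Q(w)\le\frac14$, and otherwise it is trivial.

Now let $|x|\le1$. Because $1-ir_jw_j$ divides $Q$, we have $r_j\ell^Q_j(w)\le\sqrt2$. So we may assume $\rho_j(\kappa(w))<1$. The nearest zero of $p$ on the $j$th coordinate line is then $z_j=\zeta_ja$ with $|a-b(x)|=\rho_j(\kappa(w))$. Since $|1+b(x)|\ge\sqrt2$, we have $|1+a|\ge\sqrt2-1$. Thus $a=b(x+u)$ for some $u$, and the identity gives $|u|\le4|a-b(x)|$.
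\end{proof}

Now let $Q\in\cQ$ be arbitrary. Call an irreducible factor $q$ of $Q$ \emph{real} if $\bar q$ is a constant multiple of $q$. If $q$ is not real, then $\bar q$ does not divide $Q$, since otherwise (P6) would give $|\bar q|=|q|$ on $\Pi^d$. So $\bar Q/Q$ is reduced to lowest terms by cancelling exactly the real factors.

\begin{definition} A polynomial $Q\in\cQ$ is \emph{full} if every variable occurs in some non-real irreducible factor of $Q$. Equivalently, $\bar Q/Q$ depends on all $d$ variables. An exponent $s\in(0,\infty)^d$ is \emph{nonresonant} if $s(S)\ne1$ for every $S\subseteq[d]$.
\end{definition}

\subsection{Concentration on full rescalings}
Let $\Delta=\{1,\frac12,\frac14,\dots\}^d$. The key step of the paper is the following.

\begin{theorem}\label{thm:conc} Let $\cE$ be a compact set of nonresonant exponents. There are a constant $C$ and a compact set $\cH\subset\cQ$ of full polynomials such that the sets $G_r=\{\zeta\in\T^d:Q_{\zeta,r}\in\cH\}$ satisfy
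\[ \Sigma(s)\le C\sum_{r\in\Delta}r^{-s}|G_r|\qquad\text{for all }s\in\cE\cap\cP.\]
\end{theorem}

The idea is that near a box whose rescaling is close to a non-full polynomial, some other scale contributes far more to $\Sigma(s)$. Since $\Sigma(s)$ is finite, this cannot be true of most boxes. The averaging in Step 2 is in the spirit of the mass transport principle of percolation theory \cite{BLPS}.

\begin{proof} For $\lambda\in(0,\infty)^d$ put $X_\lambda=\{\zeta\in\T^d:\rho(\zeta)\le\lambda\}$. Summing geometric series gives
\begin{equation}\label{eqn:layer} \sum_{r\in\Delta}(\lambda r)^{-s}|X_{\lambda r}|\le\Sigma(s)\prod_j(1-2^{-s_j})^{-1}.\end{equation}
All constants in Steps 1 and 2 are uniform for $s\in\cE$.\medskip

\noindent\textbf{Step 1.} We assign a scale to almost every point of $\T^d$. Let $\cK$ be the set of $Q\in\cQ$ for which there is $\tau\in[\frac12,1]^d$ with
\[ |Q(i\tau_1,\dots,i\tau_j,0,\dots,0)|=2^j|Q(0)|,\qquad j=1,\dots,d.\]
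The set $\cK$ is compact. Each $Q\in\cK$ has $Q(0)\ne0$, because $Q(i\tau)\ne0$, and consequently involves every variable. Put $Y_r=\{\zeta\in\T^d:Q_{\zeta,r}\in\cK\}$.

Suppose $p(\zeta)\ne0$, and let $P=Q_{\zeta,\one}$. We choose $t_1,\dots,t_d\in(0,1]$ successively so that $|P(it_1,\dots,it_j,0,\dots,0)|=2^j|P(0)|$. To see that this is possible, consider the polynomial $u\mapsto P(it_1,\dots,it_{j-1},u,0,\dots,0)$. It is nonzero at $0$, so by (P3) it has no zeros in $\Pi$. Hence the modulus of each linear factor increases along the positive imaginary axis. One of these factors is $1-iu$, whose modulus doubles between $0$ and $i$. So $t_j$ exists.

Take $r\in\Delta$ with $r/2\le t\le r$. Since $Q_{\zeta,r}(w)$ is a multiple of $P(rw)$, we have $\zeta\in Y_r$. By compactness $\ell_j^Q(0)\gtrsim1$ on $\cK$, so Lemma \ref{lem:compare} gives $r_j\lesssim\rho_j(\zeta)$. Therefore
\begin{equation}\label{eqn:cover} \Sigma(s)\le C_1\sum_{r\in\Delta}r^{-s}|Y_r|.\end{equation}

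We also need a local bound for $|Y_r|$. If $Q$ involves every variable, then each $\ell_j^Q$ is finite almost everywhere on $\R^d$. So for each $Q\in\cK$ there is an $L$ with
\[ \big|\{w\in I_{\one/2}:4\ell_j^Q(w)<L\text{ for all }j\}\big|>\tfrac12.\]
By (P2) and Fatou's lemma this is an open condition on $Q$, so a single $L$ serves all of $\cK$. Lemma \ref{lem:compare} then gives $|X_{Lr}\cap B(\xi,r)|\gtrsim r^\one$ for every $\xi\in Y_r$. Integrating over $\xi\in Y_r\cap B(\zeta,2\mu r)$ and using Fubini's theorem, we obtain
\begin{equation}\label{eqn:density} |Y_r\cap B(\zeta,2\mu r)|\lesssim|X_{Lr}\cap B(\zeta,3\mu r)|\qquad(\zeta\in\T^d,\ \mu\ge\one).\end{equation}

\noindent\textbf{Step 2.} We discard the points near which another scale dominates. For $\lambda,\mu\in(0,\infty)^d$ and $\zeta\in Y_r$, put
\[ F_{\lambda,\mu}(\zeta,r)=\frac{|X_{\lambda r}\cap B(\zeta,\mu r)|}{|Y_r\cap B(\zeta,2\mu r)|}.\]
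The denominator vanishes only on a null subset of $Y_r$, where we set $F_{\lambda,\mu}=\infty$. If $\zeta\in B(\xi,\mu r)$, then $B(\xi,\mu r)\subseteq B(\zeta,2\mu r)$. Hence
\begin{equation}\label{eqn:transport} \int_{Y_r}F_{\lambda,\mu}\,|d\zeta|=\int_{X_{\lambda r}}\int_{Y_r\cap B(\xi,\mu r)}\frac{|d\zeta|}{|Y_r\cap B(\zeta,2\mu r)|}\,|d\xi|\le|X_{\lambda r}|.\end{equation}

Let $2^{k\one_S}$ denote the vector with entries $2^k$ on $S$ and $1$ elsewhere. For $k\ge1$, let $\mathcal M_k$ consist of the pairs
\[ (\lambda,\mu)=(k2^{-k\one_S},\,k\one)\qquad\text{and}\qquad(\lambda,\mu)=(k2^{k\one_S},\,2^{k\one_S}),\qquad S\subseteq[d].\]
Define
\[ F^s(\zeta,r)=\sum_{k\ge1}k^{-2}\sum_{(\lambda,\mu)\in\mathcal M_k}\lambda^{-s}F_{\lambda,\mu}(\zeta,r).\]
By \eqref{eqn:transport} and \eqref{eqn:layer}, $\sum_rr^{-s}\int_{Y_r}F^s|d\zeta|\le C_2\Sigma(s)$. Set $A=2C_1C_2$. By Chebyshev's inequality, the points with $F^s>A$ contribute at most $\Sigma(s)/2$ to the right side of \eqref{eqn:cover}. For $s\in\cE\cap\cP$ this term is finite and can be subtracted, leaving
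\[ \Sigma(s)\le2C_1\sum_{r\in\Delta}r^{-s}\,\big|\{\zeta\in Y_r:F^s(\zeta,r)\le A\}\big|.\]
Let $\cH\subseteq\cK$ be the closure of
\[ \{Q_{\zeta,r}:\ r\in\Delta,\ \zeta\in Y_r,\ F^s(\zeta,r)\le A\text{ for some }s\in\cE\}.\]
It remains to prove that each $Q\in\cH$ is full.\medskip

\noindent\textbf{Step 3.} Fix $Q\in\cH$. Choose sequences with $Q_\nu=Q_{\zeta_\nu,r_\nu}\to Q$ and $F^{s_\nu}(\zeta_\nu,r_\nu)\le A$, such that $s_\nu\to s\in\cE$ and $r_\nu\to r^*\in[0,1]^d$. Then
\begin{equation}\label{eqn:bound} \lambda^{-s}\liminf_\nu F_{\lambda,\mu}(\zeta_\nu,r_\nu)\le Ak^2\qquad\text{for all $k$ and all }(\lambda,\mu)\in\mathcal M_k.\end{equation}
From here on, constants may depend on $Q$ but not on $k$.

Let $N$ be the set of variables that occur in no non-real irreducible factor of $Q$, and suppose that $N\ne\emptyset$. Since $1-ir_j^*w_j$ divides $Q$, we have $r_j^*=0$ for $j\in N$. Put
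\[ E_{\lambda,\mu}=\{w\in I_{\mu/2}:4\ell^Q_j(w)<\lambda_j\text{ for all }j\}.\]
By (P2), $\ell_j^{Q_\nu}\to\ell_j^Q$ almost everywhere on $\R^d$. So \eqref{eqn:boxes}, Lemma \ref{lem:compare}, and Fatou's lemma give
\begin{equation}\label{eqn:numer} \liminf_\nu\frac{|X_{\lambda r_\nu}\cap B(\zeta_\nu,\mu r_\nu)|}{r_\nu^\one}\ge\int_{E_{\lambda,\mu}}\prod_{j\notin N}\frac1{1+w_j^2}\,dw.\end{equation}
Consider the irreducible factors $q$ of $Q$ for which $V(q)$ meets $N$. They are all real, and $s(V(q))\ne1$ by nonresonance. We contradict \eqref{eqn:bound} by passing to smaller boxes if some $s(V(q))$ exceeds $1$, and to larger boxes if none does.\medskip

\noindent\textbf{Step 4.} Suppose that $s(V(q))>1$ for one of these factors. Choose such a $q$ with $S=V(q)$ maximal under inclusion, and normalize it to have real coefficients. For each $j\notin S$, pick an irreducible factor $q_j$ of $Q$ that involves $w_j$, and let $c_j$ be its leading coefficient as a polynomial in $w_j$. Then $q$ does not divide $c_j$, for otherwise $V(q_j)\supseteq S\cup\{j\}$. So $q$ is coprime to
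\[ h=\prod_{j\in S}\partial_jq\ \prod_{j\notin S}c_j.\]
Fix $j_0\in S$ and give the other variables generic real values. Then $q$ becomes a nonconstant real polynomial in $w_{j_0}$. It has no zeros in $\Pi$ by (P3), so its zeros are real, and by (P5) it shares none of them with $h$. We thus obtain $a\in\R^d$ with $q(a)=0$ and $h(a)\ne0$.

On a small real neighborhood $O$ of $a$, we have
\[ \ell_j^Q\le\ell^q_j\lesssim|q/\partial_jq|\lesssim|q|\quad(j\in S),\qquad \ell_j^Q\le\ell_j^{q_j}\lesssim1\quad(j\notin S).\]
Take $(\lambda,\mu)=(k2^{-k\one_S},k\one)$. For large $k$, the set $E_{\lambda,\mu}$ contains $\{w\in O:|q(w)|<2^{-k}\}$. The latter has measure $\gtrsim2^{-k}$, since $q$ is real and $\nabla q(a)\ne0$. The denominator of $F_{\lambda,\mu}(\zeta_\nu,r_\nu)$ is at most $(4k)^dr_\nu^\one$. By \eqref{eqn:numer}, the left side of \eqref{eqn:bound} is therefore
\[ \gtrsim k^{-d-s([d])}\,2^{k(s(S)-1)},\]
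which is impossible for large $k$.\medskip

\noindent\textbf{Step 5.} Suppose instead that $s(V(q))<1$ for every irreducible factor $q$ such that $V(q)$ meets $N$. Take $\mu=2^{k\one_N}$ and $\lambda=k\mu$.

We first estimate the numerator of $F_{\lambda,\mu}$. Let $M$ be the total degree of $Q$ in the variables from $N$. As $k\to\infty$, the polynomials $Q^{(k)}(w)=2^{-kM}Q(\mu w)$ converge to the part $Q^\infty$ of $Q$ of degree $M$ in those variables. By Hurwitz's theorem, $Q^\infty$ has no zeros in $\Pi^d$.

We claim that $Q^\infty$ involves every variable. The non-real factors of $Q$ involve no variable from $N$, so they divide $Q^\infty$. This accounts for all $j\notin N$. For $j\in N$, let $H=-\operatorname{Im}(\partial_jQ/Q)$, which is positive on $\Pi^d$ by (P6). Harnack's inequality for the harmonic function $u\mapsto H(u\one_N+i\one_{[d]\setminus N})$ on $\Pi$ gives
\[ \bigg|\frac{\partial_jQ^{(k)}}{Q^{(k)}}(i\one)\bigg|\ge2^kH(i\mu)\ge H(i\one)>0.\]
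So $\partial_jQ^\infty(i\one)\ne0$, which proves the claim. It follows that $\ell_j^{Q^{(k)}}(w)=\ell_j^Q(\mu w)/\mu_j$ has a finite limit for almost every $w\in\R^d$. Hence $|E_{\lambda,\mu}|/|I_{\mu/2}|\to1$, and the right side of \eqref{eqn:numer} is $\gtrsim2^{k|N|}$ for large $k$.

We turn to the denominator. For fixed $k$ and large $\nu$, we have $15\mu_j(r_\nu)_j\le1$ for all $j\in N$, and in particular $\mu r_\nu\le\one$. By \eqref{eqn:density}, \eqref{eqn:boxes}, Lemma \ref{lem:compare}, and the reverse Fatou lemma,
\[ \limsup_\nu\frac{|Y_{r_\nu}\cap B(\zeta_\nu,2\mu r_\nu)|}{r_\nu^\one}\lesssim|Z_k|,\qquad Z_k=\{w\in I_{15\mu}:0<\ell^Q_j(w)\le4L\text{ for }j\in N\}.\]
Let $w\in Z_k$. Choose $j_1\in N$ and an irreducible factor $q_1$ with $0<\ell^{q_1}_{j_1}(w)\le4L$; necessarily $j_1\in V(q_1)$. Next choose $j_2\in N\setminus V(q_1)$ and a corresponding factor $q_2$, and continue until $N$ is covered. This produces a chain $(j_1,q_1),\dots,(j_c,q_c)$ with
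\[ j_l\in\big(N\cap V(q_l)\big)\setminus\bigcup_{l'<l}V(q_{l'}),\qquad N\subseteq\bigcup_{l\le c}V(q_l).\]
Its length satisfies $c>\sum_ls(V(q_l))\ge s(N)$. So $c\ge c_*$, where $c_*$ is the least integer greater than $s(N)$.

There are finitely many chains. For a fixed chain, consider the set of $w\in I_{15\mu}$ with $0<\ell_{j_l}^{q_l}(w)\le4L$ for all $l$. The $l$th condition confines $w_{j_l}$ to within $4L$ of boundedly many points determined by the other variables, and the earlier conditions do not involve $w_{j_l}$. Integrating in the order $w_{j_c},\dots,w_{j_1}$ and then in the remaining variables, we see that this set has measure $\lesssim2^{k(|N|-c)}$. Thus $|Z_k|\lesssim2^{k(|N|-c_*)}$.

Combining the two estimates, the left side of \eqref{eqn:bound} is
\[ \gtrsim k^{-s([d])}\,2^{k(c_*-s(N))},\]
which is again impossible for large $k$. We conclude that $N=\emptyset$, so $Q$ is full.
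\end{proof}

\section{RIF Derivatives in $H^\p(\D^d)$: Necessity}\label{sec:nec}

We complete the proof of Theorem \ref{thm:main} by establishing a more flexible statement.

\begin{theorem}\label{thm:nec} Let $s\in[0,\infty)^d$. Suppose that $\prod_j(1+|\partial_j\phi|)^{s_j}\in L^1(\T^d)$, or that for some $\q>0$ and some integer $m\ge1$,
\begin{equation}\label{eqn:littleo} (\one-t)^{-s}\int_{\T^d}\Lambda_m(t\zeta)^\q\,|d\zeta|\to0\qquad\text{as }\max_jt_j\to1.\end{equation}
Then $s\in\cP$.
\end{theorem}

Fix $\q$ and $m$, and define
\[ J_1(s)=\int_{\T^d}\prod_j(1+|\partial_j\phi|)^{s_j}|d\zeta|,\qquad J_2(s)=\int_{\D^d}\Lambda_m^\q\,y^{-s-\one}\,dV.\]
Both are nondecreasing in each $s_j$. We require three lemmas. A function can depend on all of its variables and still have a vanishing mixed derivative, as $w_1+w_2$ does. The first lemma excludes this for our rescalings.

\begin{lemma}\label{lem:mixed} If $Q$ is full, then $\partial_1\cdots\partial_d(\bar Q/Q)\not\equiv0$.
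\end{lemma}

\begin{proof} Let $\psi=\bar Q/Q$ and suppose that $\partial_1\cdots\partial_d\psi\equiv0$. Integrating over products of segments in $\Pi^d$ gives the identity of rational functions
\begin{equation}\label{eqn:alt} \sum_{T\subseteq[d]}(-1)^{|T|}\psi(x_T,w_{[d]\setminus T})=0,\end{equation}
where the argument has $j$th coordinate $x_j$ for $j\in T$ and $w_j$ otherwise. We find a point at which the term $T=\emptyset$ has a pole of higher order than all the others.

Choose a minimal family $q_1,\dots,q_c$ of non-real irreducible factors of $Q$ with $\bigcup_lV(q_l)=[d]$. By minimality, each $q_l$ involves a variable $w_{j_l}$ that occurs in no other member of the family. Let $w'$ denote the remaining $d-c$ variables. Each $q_l$ is coprime to $h_l=\bar q_l\prod_{j\in V(q_l)}\partial_jq_l$. By (P5), there is a nonzero polynomial $g(w')$ such that, whenever $g(w')\ne0$, each $q_l(w',\cdot)$ is nonconstant and shares no zero with $h_l(w',\cdot)$.

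Take a real $w'$ with $g(w')\ne0$. Then $q_l(w',\cdot)$ has no zero in $\Pi$, by (P3). It has no real zero either, as that would be a zero of $\bar q_l$. So it has a zero in the lower half plane $-\Pi$. This remains true when $w'$ is moved slightly into $(-\Pi)^{d-c}$. We obtain a point $b\in(-\Pi)^d$ with
\[ q_l(b)=0\quad\text{and}\quad\partial_jq_l(b)\ne0\qquad\text{for all $l$ and all }j\in V(q_l).\]
Also $\bar Q(b)\ne0$, because $\bar b\in\Pi^d$.

For a nonzero polynomial $f$, let $o_T(f)$ be the least degree in the variables $w_j-b_j$, $j\notin T$, of a monomial in the Taylor expansion of $f$ at $b$. For generic $x,u\in\C^d$, this is the order of vanishing of $f(x_T,(b+tu)_{[d]\setminus T})$ at $t=0$. It is additive over products, and $o_T(f)\le o_\emptyset(f)$. If $T\ne\emptyset$, then $T$ meets some $V(q_l)$, and $o_T(q_l)=0<o_\emptyset(q_l)$. Hence $o_T(Q)<o_\emptyset(Q)$.

Now put $w=b+tu$ in \eqref{eqn:alt}. The term $T=\emptyset$ has a pole of order exactly $o_\emptyset(Q)\ge1$ at $t=0$, and every other term has a pole of lower order or none. This is a contradiction.
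\end{proof}

\begin{lemma}\label{lem:lower} With $\cE$ and $G_r$ as in Theorem \ref{thm:conc}, we have
\[ \sum_{r\in\Delta}r^{-s}|G_r|\lesssim\min\{J_1(s),J_2(s)\}\qquad\text{uniformly for }s\in\cE.\]
\end{lemma}

\begin{proof} For full $Q$, each $\partial_j(\bar Q/Q)$ is nonzero almost everywhere on $\R^d$. By the compactness argument preceding \eqref{eqn:density}, there is $c>0$ such that, for every $Q\in\cH$, all of these derivatives exceed $2c$ in modulus on more than half of $I_{\one/2}$. If $Q=Q_{\zeta,r}$, then \eqref{eqn:Phi} gives $|\partial_j(\bar Q/Q)|\le2r_j(1+|\partial_j\phi|)\circ\kappa_{\zeta,r}$ on $\R^d$. So for each $\zeta\in G_r$, the set
\[ X'_r=\{\xi\in\T^d:1+|\partial_j\phi(\xi)|\ge c/r_j\text{ for all }j\}\]
fills a fixed proportion of $B(\zeta,r)$. Fubini's theorem gives $|G_r|\lesssim|X'_r|$, and summing as in \eqref{eqn:layer} gives the bound by $J_1(s)$.

For $r\in[0,1]^d$ let $\mathcal L_r=\prod_j\big((1+r_j^2w_j^2)\partial_{w_j}\big)^m$. A bounded holomorphic function on $\Pi$ that is annihilated by the $j$th factor of $\mathcal L_r$ is constant. Indeed, if $r_j=0$ it is a bounded polynomial. If $r_j>0$, the factor equals $(2ir_j\,z\partial_z)^m$ in the coordinate $z=\frac{1+ir_jw_j}{1-ir_jw_j}\in\D$. By (P6) and Cauchy's estimates, derivatives of $\bar Q/Q$ in the other variables are bounded functions of $w_j\in\Pi$. So if $\mathcal L_r(\bar Q/Q)\equiv0$, we may replace the factors of $\mathcal L_r$ by $\partial_{w_j}$ one at a time, and for full $Q$ this contradicts Lemma \ref{lem:mixed}. With $W=D(i\one,\one/2)$, compactness therefore gives
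\[ \int_W|\mathcal L_r(\bar Q/Q)|^\q\,dV\gtrsim1\qquad\text{for }(Q,r)\in\cH\times[0,1]^d.\]

For $z=\kappa_{\zeta,r}(w)$ with $w\in W$, we have $y_j\approx r_j$, $|dz_j/dw_j|\approx r_j$, and $|z_j-\zeta_j|\lesssim r_j$. Moreover $z_1\cdots z_d\,R^{m\one}\phi=\prod_j(z_j\partial_j)^m\Phi$. So \eqref{eqn:Phi} gives $\Lambda_m(z)\gtrsim|\mathcal L_r(\bar Q/Q)(w)|$, where $Q=Q_{\zeta,r}$. Consequently
\[ (r^\one)^2\lesssim\int_{\kappa_{\zeta,r}(W)}\Lambda_m^\q\,dV\qquad\text{for }\zeta\in G_r.\]
A given $z$ lies in $\kappa_{\zeta,r}(W)$ only for a set of $\zeta$ of measure $\lesssim r^\one$. Integrating over $G_r$, we get
\[ r^{-s}|G_r|\lesssim\int_{\{z\,:\,y_j\approx r_j\text{ for all }j\}}\Lambda_m^\q\,y^{-s-\one}\,dV.\]
These regions have bounded overlap as $r$ runs through $\Delta$, which gives the bound by $J_2(s)$.
\end{proof}

\begin{lemma}\label{lem:open} If $J_1(s)<\infty$, then $J_1(s+\epsilon\one)<\infty$ for some $\epsilon>0$. If \eqref{eqn:littleo} holds, then $J_2(s+\epsilon\one)<\infty$ for some $\epsilon>0$.
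\end{lemma}

\begin{proof} Each $1+|\partial_j\phi|^2$ is a quotient of real polynomials. As in the proof of Theorem \ref{thm:poly}, the finiteness of $J_1(s)$ is equivalent to finitely many strict linear inequalities in $s$. This proves the first claim.

Write $R^{m\one}\phi=f/p^M$ with $f$ a polynomial. Then $f\not\equiv0$, since $R^{m\one}$ is injective. Apply Theorem \ref{thm:hir} on $\C^d$ to $|f|^2$, $|p|^2$, and $y_1,\dots,y_d$, and cover $\pi^{-1}(\overline\D{}^d)$ by finitely many cubes. Consider a cube that meets $\pi^{-1}(\D^d)$. Up to a null set, the intersection is a union of orthants of the cube. On these orthants $y_j\approx\prod_l|u_l|^{a_{lj}}$ with integers $a_{lj}\ge0$. The integrand of $J_2(s)$ times the Jacobian is comparable to $\prod_l|u_l|^{b_l-\langle a_l,s\rangle}$, where $a_l=(a_{lj})_j$ and $b_l\in\R$. It is enough to show that $b_l-\langle a_l,s\rangle>-1$ for each $l$.

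If $a_l=0$, this holds because $J_2(-\one)<\infty$ by Lemma \ref{lem:pointwise}. Suppose that $a_l\ne0$ and $b_l-\langle a_l,s\rangle\le-1$. Consider the part of one orthant where $\eta<|u_l|<2\eta$ and the other coordinates have modulus between $\frac12$ and $1$. Its contribution to $J_2(s)$ is $\gtrsim1$ as $\eta\to0$. But its image lies in a region of the form $\{y_j\approx\eta^{a_{lj}}\text{ for all }j\}$. By polar coordinates and \eqref{eqn:littleo}, the contribution of this region tends to $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}] By Lemma \ref{lem:open}, $J(s+\epsilon\one)<\infty$ for some $\epsilon>0$, where $J$ is $J_1$ or $J_2$. Suppose that $s\notin\cP$, and let $\Gamma$ be as in Theorem \ref{thm:poly}. No $\gamma\in\Gamma$ equals $\one_S$ for a nonempty $S$, because its coordinates are less than $1$. So we can choose $s'$ with $s_j<s'_j<s_j+\epsilon$ for all $j$ and
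\[ s'(S)\ne\langle\gamma,s'\rangle\qquad\text{for all }\gamma\in\Gamma\text{ and all nonempty }S\subseteq[d].\]
Since $\rho_j\le1$, we have $s'\notin\cP$, and so $h=\max_{\gamma\in\Gamma}\langle\gamma,s'\rangle\ge1$. The point $s^0=s'/h$ is nonresonant. It does not belong to $\cP$, but $\theta s^0\in\cP$ for $0<\theta<1$.

For $\theta_0<1$ close to $1$, the segment $\cE=\{\theta s^0:\theta_0\le\theta\le1\}$ consists of nonresonant exponents. Theorem \ref{thm:conc} and Lemma \ref{lem:lower} give
\[ \Sigma(\theta s^0)\le CJ(\theta s^0)\le CJ(s+\epsilon\one)\qquad(\theta_0\le\theta<1),\]
with $C$ independent of $\theta$. By monotone convergence $\Sigma(s^0)<\infty$, which contradicts $s^0\notin\cP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, second part] That (c) implies (b) is part of Theorem \ref{thm:nec}. Assume (a), and take an integer $m>\max_j\alpha_j$. Lemma \ref{lem:HL}(i), with $g=R^\alpha\phi$ and $b=m\one-\alpha$, gives \eqref{eqn:littleo} for $\q=\p$ and $s=\p\alpha$. So (b) holds.
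\end{proof}

\section{RIFs without Coordinate Circles: A Single Contact Order}\label{sec:circles}

In the absence of coordinate circles, the polyhedron is a simplex and negative orders can be allowed.

\begin{theorem}\label{thm:circles} Suppose that the singular set of $\phi$ contains no coordinate circle. Then $K_1,\dots,K_d$ have a common value $K$, and for all $0<\p<\infty$ and $\alpha\in\R^d$,
\[ \phi\in H^\p_\alpha\iff\p(\alpha_1+\dots+\alpha_d)<1+1/K.\]
For a multi-index $\alpha$, this is also equivalent to $\partial^\alpha\phi\in H^\p$.
\end{theorem}

When $d=2$, the equality $K_1=K_2$ is due to \cite{BPS20} and the case $\p=2$ to \cite{BKT}. The next lemma starts from the observation, used in \cite{BKT} for $d=2$, that $p$ has no zeros on a polydisk reaching beyond $\D^d$ in all directions but one. We turn this into a pointwise comparison. By (P3), the hypothesis of the lemma says that $p$ does not vanish on a coordinate circle in the $z_j$-direction.

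\begin{lemma}\label{lem:equal} Let $p$ be any polynomial without zeros in $\D^d$, and suppose that $p|_{z_j=0}$ has no zeros on $\T^{d-1}$. Then $\rho_j\lesssim\rho_l$ on $\overline\D{}^d$ for every $l$.
\end{lemma}

\begin{proof} By (P4), $p|_{z_j=0}$ has no zeros on $\overline\D{}^{d-1}$. So there are $a>0$ and $A\ge1$ such that $p$ has no zeros on the polydisk centered at $0$ with $j$th radius $e^{-A}$ and other radii $e^a$. The domain of convergence of the Taylor series of $1/p$ is logarithmically convex and contains $\D^d$. Hence $p$ has no zeros on the polydisk with $j$th radius $e^{-\theta A}$ and other radii $e^{\theta a}$, for $0\le\theta\le1$.

Let $z$, $\eta$, and $z^*$ be as in Lemma \ref{lem:push}. Taking $\theta=\eta/(2A)$, we see that $p$ has no zeros on $D(z^*,c_0\eta\one)$ for a constant $c_0>0$. By that lemma, it has none on $D(z,cc_0\eta\one)$. Thus $\rho_l(z)\gtrsim\rho_j(z)$. At zeros of $p$ both sides vanish.
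\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circles}] By Lemma \ref{lem:equal}, all the $\rho_j$ are comparable on $\overline\D{}^d$, so the $K_j$ agree. Let $s=\p\alpha$ and $\sigma=s([d])$.

If $\sigma<1+1/K$, choose $\epsilon>0$ with $\sigma'=\max\{0,\sigma+d\p\epsilon\}<1+1/K$. Then $\rho^{-\p(\alpha+\epsilon\one)}\lesssim\rho_1^{-\sigma'}$. Lemma \ref{lem:means} and Proposition \ref{prop:suff} give $\phi\in H^\p_\alpha$.

Conversely, let $\phi\in H^\p_\alpha$. We may assume $\sigma>0$. Take an integer $m>\max_j\alpha_j$. By Lemma \ref{lem:HL}(i), the limit \eqref{eqn:littleo} holds for $\q=\p$ and this $s\in\R^d$. Lemma \ref{lem:pointwise} gives $\Lambda_m\lesssim y_j/\rho_j\approx y_j/\rho_l\lesssim y_j/y_l$ for all $j$ and $l$. So with $\q=\p+\sum_j|s_j|$, we have
\[ \Lambda_m^\q\,y_1^{-\sigma}=\Lambda_m^\q\,y^{-s}\prod_j(y_j/y_1)^{s_j}\lesssim\Lambda_m^\p\,y^{-s}.\]
Theorem \ref{thm:nec} now gives $\sigma e_1\in\cP$, that is, $\sigma<1+1/K$.

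Finally, let $\alpha$ be a multi-index with $\partial^\alpha\phi\in H^\p$. Let $\phi_1$ be the part of the Taylor series of $\phi$ with exponents $k\ge\alpha$. Then $\partial^\alpha\phi_1=\partial^\alpha\phi$, and \eqref{eqn:integer} in each variable gives $\phi_1\in H^\p_\alpha$. By inclusion and exclusion, $\phi-\phi_1$ is a finite linear combination of monomials times derivatives of $\phi$ in which at least one variable has been set to $0$. These functions are holomorphic near $\overline\D{}^d$, since no $p|_{z_j=0}$ vanishes on the closed polydisk. So $\phi\in H^\p_\alpha$. The reverse implication follows from \eqref{eqn:integer}.
\end{proof}

\section{Singular RIFs: A Geometric Julia Inequality}\label{sec:julia}

We now determine how regular a singular RIF can be.

\begin{theorem}\label{thm:julia} If $\phi$ is a singular RIF on $\D^d$, then there is $S\subseteq[d]$ with $|S|\ge2$ such that
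\begin{equation}\label{eqn:julia} \cP(\phi)\subseteq\Big\{s\in[0,\infty)^d:s(S)<\frac{|S|+1}2\Big\}.\end{equation}
For each such $S$, equality holds for some singular RIF. Consequently, for $0<\p<\infty$ and $\alpha\in[0,\infty)^d$, the space $H^\p_\alpha$ contains a singular RIF if and only if $\p\,\alpha(S)<\frac{|S|+1}2$ for some $S$ with $|S|\ge2$.
\end{theorem}

\begin{corollary} At least two first partial derivatives of a singular RIF on $\D^d$ lie outside $H^{(d+1)/2}$. The space $\mathfrak D_a$ on $\D^d$ contains a singular RIF if and only if $a<\frac34$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:julia}] For $S\subseteq[d]$, let $p_S$ be the polynomial obtained from $p$ by setting the variables outside $S$ equal to $0$. Choose $S$ minimal such that $p_S$ has a zero $\tau\in\T^S$. Clearly $S\ne\emptyset$. If $S=\{j\}$, then (P3) shows that $z_j-\tau_j$ divides $p$, and hence also $\tilde p$. So $|S|\ge2$.

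By minimality, Lemma \ref{lem:equal} applies to $p_S$ in each of its variables. Thus the functions $\rho_j$, $j\in S$, are comparable on $\T^S\times\{0\}$. Fix $j\in S$, and let $s\in\cP$ satisfy $\sigma=s(S)>1$. Lemma \ref{lem:means} with $t=\one_S$ shows that $\rho_j^{-\sigma}$ is integrable on $\T^S\times\{0\}$. By \eqref{eqn:slice}, applied to $p_S$,
\[ \int_{\T^{|S|-1}}\delta_j(\hat\zeta)^{1-\sigma}|d\hat\zeta|<\infty,\]
where $\delta_j$ is now formed from $p_S$.

The polynomial $p_S(\hat\tau,\cdot)$ is nonzero at the origin, again by minimality. For $\hat\zeta$ near $\hat\tau$, let $a_1(\hat\zeta),\dots,a_M(\hat\zeta)$ be the zeros of $p_S(\hat\zeta,\cdot)$ near $\tau_j$. Their product is holomorphic in $\hat\zeta$ by the Weierstrass preparation theorem. On the torus each $|a_l|\ge1$, by (P3). So $\sum_l\log|a_l|$ is a smooth nonnegative function on the torus near $\hat\tau$ that vanishes at $\hat\tau$. It follows that $\delta_j(\hat\zeta)\lesssim|\hat\zeta-\hat\tau|^2$. Convergence of the integral then forces $2(\sigma-1)<|S|-1$, which is \eqref{eqn:julia}.

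Equality holds for the function of Example \ref{ex:rational} below, formed in the variables from $S$ with all $b_j=1$. The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}\label{ex:rational} For an integer $b\ge1$, the Fej\'er--Riesz theorem provides a polynomial $g_b$ of degree $b$ with $g_b(1)=1$ and $|g_b(\zeta)|^2=1-|\frac{1-\zeta}2|^{2b}$ on $\T$. Let
\[ p(z)=1-z_d\,g_{b_1}(z_1)\cdots g_{b_{d-1}}(z_{d-1}).\]
This polynomial is irreducible, and its only zero in $\overline\D{}^d$ is $\one$. It is coprime to $\tilde p$, since for generic $\hat\zeta\in\T^{d-1}$ their zeros in $z_d$ lie on opposite sides of $\T$. We have $\delta_d(\hat\zeta)\approx\sum_{j<d}|1-\zeta_j|^{2b_j}$. So \eqref{eqn:slice} and Lemma \ref{lem:equal} give
\[ \cP(\phi)=\Big\{s\in[0,\infty)^d:\ s_1+\dots+s_d<1+\sum_{j<d}\frac1{2b_j}\Big\}.\]
Hence every positive rational number is the contact order of a RIF with a single singularity, in a suitable dimension. If all $b_j=1$, the bound is $\frac{d+1}2$.

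The RIF with denominator $d-z_1-\dots-z_d$ also has a single singularity, and its first derivatives have critical exponent $\frac{d+1}2$ by \cite{BPS22}. By Theorem \ref{thm:circles}, it lies in $\mathfrak D_a$ exactly when $a<\frac{d+1}{2d}$. So Bergqvist's sufficient condition \cite{Ber} is sharp for this function.
\end{example}

\begin{example}\label{ex:product} With $v$ as in \eqref{eqn:fav}, let $\phi(z)=v(z_1,z_2)\,v(z_1,z_3)$. Lemma \ref{lem:equal}, applied to each factor, gives $\rho_1\approx\min\{\rho_2,\rho_3\}$. Therefore
\[ \rho^{-s}\approx\rho_2^{-s_1-s_2}\rho_3^{-s_3}+\rho_2^{-s_2}\rho_3^{-s_1-s_3}.\]
Here $\rho_2$ does not depend on $\zeta_3$, nor $\rho_3$ on $\zeta_2$, and $\delta_2\approx\delta_3\approx|1-\zeta_1|^2$. By \eqref{eqn:slice}, $\rho_2^{-a}\rho_3^{-b}$ is integrable exactly when $(a-1)_++(b-1)_+<\frac12$. Thus
\[ \cP(\phi)=\big\{s\in[0,\infty)^3:\ s_1+s_2<\tfrac32,\ \ s_1+s_3<\tfrac32,\ \ s_1+s_2+s_3<\tfrac52\big\}.\]
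All three contact orders equal $2$, as they do in Example \ref{ex:rational} with $d=3$ and $b_1=b_2=2$. So the contact orders do not determine the polyhedron.

This function also shows that (a) in Theorem \ref{thm:main} cannot always be replaced by the condition $\partial^\alpha\phi\in H^\p$ alone. Take $\alpha=(0,2,1)$ and $\p=\frac34$, so that $\p\alpha\notin\cP(\phi)$. We have
\[ \partial^\alpha\phi=\frac{8(1-z_1)^4}{(2-z_1-z_2)^3(2-z_1-z_3)^2},\qquad\int_{\T^2}|\partial^\alpha\phi|^{3/4}|d\zeta_2||d\zeta_3|\approx|1-\zeta_1|^{-1/2}.\]
The right side is integrable, and the argument of Lemma \ref{lem:means} gives $\partial^\alpha\phi\in H^{3/4}$.
\end{example}

\begin{example}\label{ex:negative} For negative orders, membership in $H^\p_\alpha$ is not determined by $\p\alpha$. Let $g=g_2(z_2)$ be as in Example \ref{ex:rational}, let $\tilde g=z_2^2\,\overline{g_2(1/\bar z_2)}$, and let $v=v(z_2,z_3)$. Then $z_2^2-g\tilde g=(1-z_2)^4/16$. Substituting $z_1v$ for $z_1$ in the RIF with denominator $1-z_1g$ produces the RIF
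\[ \phi=\frac{z_1z_2^2v-\tilde g}{1-z_1gv},\qquad\text{with}\qquad\partial_1\phi=\frac{v(1-z_2)^4}{16(1-z_1gv)^2},\qquad\partial_1^2\phi=\frac{gv^2(1-z_2)^4}{8(1-z_1gv)^3}.\]
The identity
\[ |2-z_2-z_3|^2(1-|v|^2)=2(1-|z_2|^2)|1-z_3|^2+2(1-|z_3|^2)|1-z_2|^2\]
gives $1-|v|\gtrsim(1-|z_3|)|1-z_2|^2$. So $|\partial_1\phi|\lesssim(1-|z_3|)^{-2}$, and by \eqref{eqn:frac} the function $R^{(1,0,-3)}\phi$ is bounded. In particular $\phi\in H^3_{(1,0,-3)}$.

On the other hand, for $z_3=0$ and $\zeta_2\in\T$ near $1$ we have $1-|gv|\approx|1-\zeta_2|^2$. Hence
\[ \int_\T|\partial_1^2\phi(\zeta_1,\zeta_2,0)|^{3/2}|d\zeta_1|\approx|1-\zeta_2|^{6}\,|1-\zeta_2|^{-7},\]
which is not integrable. Restriction to $z_3=0$ maps $H^{3/2}_{(2,0,-6)}$ into $H^{3/2}_{(2,0)}$, so $\phi\notin H^{3/2}_{(2,0,-6)}$. Both spaces have $\p\alpha=(3,0,-9)$.
\end{example}

\section{Further remarks and open problems}\label{sec:open}

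\subsection{Coordinate circles}
Two questions settled by Theorem \ref{thm:circles} are left open here when the singular set contains coordinate circles. The first is to find a criterion for negative orders. By Example \ref{ex:negative}, it must involve $\p$ as well as $\p\alpha$. The second concerns a single mixed derivative. Suppose that $\p\ge1$ and that $\phi$ depends on every variable. Does $\partial^\alpha\phi\in H^\p$ already imply $\p\alpha\in\cP(\phi)$? Example \ref{ex:product} shows that this can fail for $\p<1$.

\subsection{Which polyhedra occur?}
Theorems \ref{thm:poly} and \ref{thm:julia} restrict the shape of $\cP(\phi)$, and Example \ref{ex:rational} realizes all positive rational contact orders as $d$ varies. We do not know which polyhedra, or even which contact orders, occur in a fixed dimension $d\ge3$. It would also be useful to compute the facets of $\cP(\phi)$ without a resolution of singularities.

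\end{document}
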